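\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Prob{{\mathbf{P}}}
\newcommand\Sph{{\mathbb{S}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Sharp $k$-plane Strichartz inequalities]{Sharp $k$-plane Strichartz inequalities for $L^2$ data in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be the free Schr\"odinger evolution of $f\in L^2(\R^d)$, let $T_{d,k}$ be the $k$-plane transform, and let $n=d-k$. We show that
$$
\int_\R\int_{\mathcal M_{d,k}}T_{d,k}(|u|^2)^{1+2/n}\leq\frac12\Big(\frac n{n+2}\Big)^{n/2}\|f\|_2^{2+4/n},
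$$
with equality exactly for gaussians, whenever $n\le2$ or $d\geq n^A$, where $A$ is an absolute constant. The case $d=2$ is due to Bennett, Bez, Flock, Guti\'errez and Iliopoulou, whose inequalities in higher dimensions require more regular data. More generally, we find the best constant, all extremisers and a stability estimate for every non-endpoint admissible mixed norm and every finite angular exponent, once $d$ exceeds a polynomial threshold. In that generality some lower bound on $d$ is necessary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Our aim is to find best constants in $L^2$ Strichartz inequalities for the $k$-plane transform of a Schr\"odinger density, for planes of any codimension. We start with unmixed norms, for which the statement is shortest.

Let $u=e^{it\Delta}f$ with $f\in L^2(\R^d)$, let $1\le k\le d-1$, and put $n=d-k$. The $k$-plane transform $T_{d,k}F(\Pi)=\int_\Pi F$ is a function on the manifold $\mathcal M_{d,k}$ of affine $k$-planes. We give this manifold the invariant measure for which the directions have total mass one. By a \emph{gaussian} we mean a function $e^{\alpha|x|^2+\beta\cdot x+\gamma}$ with $\mathrm{Re}\,\alpha<0$, $\beta\in\C^d$ and $\gamma\in\C$.

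Bennett, Bez, Flock, Guti\'errez and Iliopoulou \cite{BBFGI} proved that gaussians are the only extremisers of the planar inequality $\|T_{2,1}(|u|^2)\|_{L^3}\le C\|f\|_2^2$. For $d\geq3$ they obtained sharp bounds for the $L^{d+1}$ norm, in which $\|f\|_2$ is replaced by a multilinear expression in $|\widehat f|^2$ with a weight of degree $dn-2$. (See Beltran and Vega \cite{BV} for related bilinear identities.) By scaling, the only exponent at which $\|f\|_2$ can suffice is $1+2/n$.

\begin{theorem}\label{thm:pure}
There is an absolute constant $A$ such that, if $n\le2$ or $d\geq n^A$, then
\begin{equation}\label{pure}
\int_\R\int_{\mathcal M_{d,k}}T_{d,k}(|u(\cdot,t)|^2)(\Pi)^{1+2/n}\,d\Pi\,dt\leq\frac12\Big(\frac n{n+2}\Big)^{n/2}\|f\|_2^{2+4/n}.
\end{equation}
A nonzero $f$ gives equality if and only if it is a gaussian.
\end{theorem}

For $k=0$, inequality \eqref{pure} would be the conjecture of Hundertmark and Zharnitsky \cite{HZ} that gaussians extremise the classical Strichartz inequality on $\R^n$. This is known for $n=1,2$ \cite{Foschi,HZ}. For $n\geq3$ it is open, although Gon\c{c}alves and Negro \cite{GN} have shown that gaussians are local extremisers. The cases $n\le2$ of Theorem \ref{thm:pure} follow quickly from \cite{Foschi,HZ}, and they include the planar theorem of \cite{BBFGI}.\footnote{In \cite{BBFGI} the directions in the plane have mass $\pi$, and the constant in \eqref{pure} becomes $\pi/(2\sqrt3)$. The value printed in the arXiv version is $\pi/2$. The factor $\sqrt3$ appears to come from the substitution $X=NM$ in the proof of Proposition 4.1 there, whose Jacobian is $(\det M)^d$.} The substance of the theorem is the case $n\geq3$, where the exponent is not an integer and no sharp inequality is available for an individual direction. We do not settle the pairs with $n\geq3$ and $d<n^A$. The constant $A$ is effective but large.

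The proof exploits the average over directions. It is guided by the principle of Sudakov \cite{Sudakov} and Diaconis and Freedman \cite{DF} that typical low-dimensional marginals of a high-dimensional measure resemble mixtures of gaussians. Quantum statements of this kind, for states with a large symmetry group, are due to Leverrier and Cerf \cite{LC} and Leverrier \cite{Lev}. Here no symmetry or moment assumption is available. Moreover, an approximation only gives \eqref{pure} up to a factor $1+\varepsilon$, and a second argument is needed to remove this factor. The division into a global and a local step is familiar from Bianchi and Egnell \cite{BE}, but our local step has to cover data which are far from every gaussian in $L^2$.

\section{Results for mixed norms}\label{sec:mixed}

\subsection*{Notation}
We write a $k$-plane as $y+V^\perp$, where $V$ is an $n$-dimensional subspace and $y\in V$. Then $d\Pi=dy\,dV$, where $dV$ is the invariant probability measure on the Grassmannian. The orthogonal projection onto $V$ is $P_V$, and $\mathfrak G$ is the set of gaussians. We call $(p,q)$ \emph{admissible} if
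$$
1<p,q<\infty,\qquad \frac2p=\frac n{q'},
$$
that is, if $(2p,2q)$ is a non-endpoint Strichartz pair on $\R^n$. Given also $1\le r<\infty$, put
$$
\mathbf C=2^{-1/p}q^{-n/(2q)},\qquad B=\lceil\max\{n,p,p',q,q',r\}\rceil\geq2 .
$$
Since $q^{n/(2q)}\le e^{1/p}$, we have $\mathbf C\geq1/6$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\subsection*{Statements of results for general exponents}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that, if $(p,q)$ is admissible, $1\le r<\infty$ and $d\geq B^A$, then
\begin{equation}\label{main}
\|T_{d,k}(|u|^2)\|_{L^p_tL^r_VL^q_y}\le\mathbf C\Big(\|f\|_2^2-\frac{\dist(f,\mathfrak G)^2}{B^Ad}\Big).
\end{equation}
For nonzero $f$, the left-hand side equals $\mathbf C\|f\|_2^2$ if and only if $f$ is a gaussian.
\end{theorem}

Without the average over directions this is false. Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNOS} recently showed that gaussians do not extremise the $L^{2p}_tL^{2q}_x$ Strichartz inequality on $\R^n$ when $n=1$ and $q>5$, when $n=2$ and $q>3$, or near the endpoint when $n=3,4$. Theorem \ref{thm:main} covers these non-endpoint exponents too.

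The global step of the proof is a statement about linear operators. Its conclusion is that gaussians nearly attain their norms.

\begin{theorem}\label{thm:linear}
There is an absolute constant $C_0$ with the following property. Let $0<\eta\le B^{-C_0}$ and $d\geq\eta^{-C_0}$. Let $W$ be a positive linear functional on $L^p_tL^B_VL^q_y$ of norm at most $1/\mathbf C$, and define $Q\geq0$ by $\langle f,Qf\rangle=W(T_{d,k}(|u|^2))$. If $\|Q\|\geq1-\eta$, then there is a gaussian $h$ with $\|h\|_2=1$ and
$$
\langle h,Qh\rangle\geq\|Q\|-B^{C_0}\eta^{1/4}.
$$
\end{theorem}

Two further results clarify the role of $r$. First, the norms in \eqref{main} are finite in every dimension, even for $r=\infty$.

\begin{proposition}\label{prop:max}
If $1\le k\le d-1$ and $(p,q)$ is admissible, then
$$
\|T_{d,k}(|u|^2)\|_{L^p_tL^\infty_VL^q_y}\le C_{d,p}\|f\|_2^2 .
$$
\end{proposition}

A thin neighbourhood of a $k$-dimensional disc shows that $T_{d,k}$ maps no Lebesgue space into $L^r_VL^q_y$ when $r>dq'$. Thus Proposition \ref{prop:max} is not a composition of a Lebesgue space $k$-plane estimate with a Strichartz estimate. The existence of such bounds was anticipated in \cite[Section 1]{BBFGI}.

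Secondly, the threshold for $d$ in Theorem \ref{thm:main} must grow at least linearly in $r$.

\begin{proposition}\label{prop:fail}
Let $1\le k\le d-1$ and let $(p,q)$ be admissible. If
$$
r>q'\Big(d+\frac{(d-1)(d+2)}k\Big),
$$
then $\|T_{d,k}(|u|^2)\|_{L^p_tL^r_VL^q_y}>\mathbf C\|f\|_2^2$ for some $f$.
\end{proposition}

For the Radon transform with $r=q$, the condition is $q>2d+3$.

\section{Preliminaries regarding the number operator}\label{sec:prelim}

In this section and the next we take $r=B$ and $d\geq4B$.

\subsection{Rough bounds and the lens transform}
If $1<p,q<\infty$ and $2/p=l/q'$, then for $f\in L^2(\R^l)$ with values in any Hilbert space,
\begin{equation}\label{str}
\big\||e^{it\Delta}f|^2\big\|_{L^p_tL^q_x}\le Cp'\|f\|_2^2 .
\end{equation}
This is the usual $TT^*$ argument, since convolution with $|t|^{-1/p}$ maps $L^{(2p)'}(\R)$ to $L^{2p}(\R)$ with norm at most $Cp'$ \cite{Lieb}. Drouot \cite{Drouot} showed that $T_{d,k}:L^{(d+1)/(k+1)}\to L^{d+1}$ has norm
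$$
\big(2^{k-d}|\Sph^k|^d|\Sph^d|^{-k}\big)^{1/(d+1)}\le d^{Cn}.
$$
For $q\le d+1$, interpolation with the trivial $L^1\to L^\infty_VL^1_y$ bound gives $T_{d,k}:L^s\to L^{dq'}_VL^q_y$ with $d/s'=n/q'$. Using \eqref{str} with $l=d$, we get
\begin{equation}\label{rough}
\|T_{d,k}(|u|^2)\|_{L^p_tL^d_VL^q_y}\le p'd^{Cn}\|f\|_2^2
\end{equation}
for every admissible pair with $q\le d+1$.

Let $a=(x+\nabla)/\sqrt2$, and let $N=\sum a_j^*a_j=\frac12(-\Delta+|x|^2-d)$ be the number operator, with ground state $h_0=\pi^{-d/4}e^{-|x|^2/2}$. Write $N_V$ for the same operator in the variables of a subspace $V$, and $N_\omega=(\omega\cdot a)^*(\omega\cdot a)$ for a unit vector $\omega$. Spectral projections are written as indicators, and $f$ \emph{lives in} $\{N\le M\}$ if $\one_{N\le M}f=f$. We use the standard facts on Hermite functions and Wigner transforms in \cite{Folland}. Put
$$
\rho_{\phi,\psi}(\tau,V,y)=\int_{V^\perp}\big(\overline{e^{-i\tau N}\phi}\;e^{-i\tau N}\psi\big)(y+z)\,dz,\qquad\rho_f=\rho_{f,f},
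$$
and $g=\rho_{h_0}=\pi^{-n/2}e^{-|y|^2}$. Let $Y$ be the space of functions satisfying $F(\tau+\pi,V,y)=F(\tau,V,-y)$, with norm
$$
\|F\|_Y=\|g\|_{L^q(\R^n)}^{-1}\|F\|_{L^p_\tau L^r_VL^q_y},
$$
where $\tau\in(-\pi/2,\pi/2)$ carries the measure $d\tau/\pi$. As in \cite{GN,GNOS}, we use the lens transform
$$
|u(x,t)|^2=\cos^d\tau\,|e^{-i\tau N}f(x\cos\tau)|^2,\qquad 2t=\tan\tau .
$$
It identifies $L^p_tL^r_VL^q_y$ with $Y$ and gives
\begin{equation}\label{lens}
\|T_{d,k}(|u|^2)\|_{L^p_tL^r_VL^q_y}=\mathbf C\|\rho_f\|_Y .
\end{equation}

Let $\mathcal S$ be the group of unitary operators generated by phases, translations, modulations, dilations and the $e^{-i\tau N}$. For $S\in\mathcal S$, a change of variables gives a positive isometry of $Y$ taking each $\rho_{\phi,\psi}$ to $\rho_{S\phi,S\psi}$. The orbit of $h_0$ is the set of normalised gaussians, so these all satisfy $\|\rho_h\|_Y=1$. We call the operators $S^{-1}NS$ the \emph{conjugates} of $N$.

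Let $\nu$ be the probability measure proportional to $g^q\,dy\,dV\,d\tau$. Then $\|F\|_Y$ is the mixed norm of $F/g$ with respect to $\nu$, so $\|F\|_Y\le\|F/g\|_{L^B(\nu)}$. For nonzero $F\geq0$, let $W_F$ be the positive functional of norm one on $Y$ with $W_F(F)=\|F\|_Y$. In particular $W_g(F)=\int(F/g)\,d\nu$.

\subsection{Averages over directions}
Below, $\omega$ is uniformly distributed on $\Sph^{d-1}$.

\begin{lemma}\label{lem:mom}
For every integer $j\geq0$, in the sense of quadratic forms,
$$
\E_\omega\binom{N_\omega}j\le2^j(N/d)^{\lceil j/2\rceil}(1+N/d)^{\lfloor j/2\rfloor}.
$$
\end{lemma}

\begin{proof}
Both sides commute with $N$, so take a unit vector with $Nf=Lf$. We have $\langle f,\binom{N_\omega}jf\rangle=\|(\omega\cdot a)^jf\|^2/j!$. Let $\xi$ be a standard normal vector in $\R^d$, and let $\mathrm{He}_\beta$ be the Hermite polynomials, so that $\E\,\mathrm{He}_\beta(\xi)^2=\beta!$. Their generating function gives
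$$
\frac{(\xi\cdot a)^j}{j!}=\sum_{2i+|\beta|=j}\frac{(a\cdot a)^i}{2^ii!}\frac{a^\beta}{\beta!}\mathrm{He}_\beta(\xi).
$$
Now $\sum_{|\beta|=l}a^{*\beta}a^\beta/\beta!=\binom Nl$. Also $\|a\cdot a\,f\|^2\le L(L+d)$, because $(a\cdot a)^*(a\cdot a)$ equals $(L-\ell)(L+\ell+d-2)$ on eigenfunctions of angular degree $\ell$. Therefore
$$
\E\frac{\|(\xi\cdot a)^jf\|^2}{j!}\le\sum_i\frac{j!\,L^{j-i}(L+d)^i}{4^ii!^2(j-2i)!}\le L^{\lceil j/2\rceil}(L+d)^{\lfloor j/2\rfloor}\sum_i\binom j{2i}.
$$
It remains to divide by $\E|\xi|^{2j}\geq d^j$.
\end{proof}

The first consequence is that well separated parts of the spectrum hardly interact.

\begin{lemma}\label{lem:hop}
Let $0<\gamma\le1$. Suppose that $\phi$ lives in $\{N\le M\}$ and $\psi$ lives in $\{N+d\geq(1+\gamma)(M+d)\}$. Then $|\rho_{\phi,\psi}|^2\le\rho_\phi\,\widetilde\rho$, where
$$
\|\widetilde\rho\|_Y\le d^{CB}e^{-\gamma d/(32B^2)}\|\psi\|^2 .
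$$
\end{lemma}

\begin{proof}
Let $\psi_V=\one_{N_{V^\perp}\le M}\psi$ and $\widetilde\rho(\tau,V,y)=\rho_{\psi_V}(\tau,V,y)$. This projection acts only in the variable $z$, commutes with $N$ and fixes $\phi$. Hence $|\rho_{\phi,\psi}|^2\le\rho_\phi\widetilde\rho$ and $\widetilde\rho\le\rho_\psi$.

On the eigenspace $N=L$, Lemma \ref{lem:mom} gives $\E_\omega(1+s)^{N_\omega}\le2$ for $s=d/(4(L+d))$. The function $\psi_V$ lives in $\{N_V\geq\gamma(N+d)/2\}$, and $N_V$ is a sum of $n$ commuting operators $N_\omega$. Taking $\|\psi\|=1$, Markov's inequality gives
$$
\E_V\|\psi_V\|^2\le2ne^{-\gamma d/(16n)} .
$$
By \eqref{str} on $V$, with values in $L^2(V^\perp)$, the $L^p_\tau L^p_VL^q_y$ norm of $\widetilde\rho$ is at most $CBe^{-\gamma d/(16np)}\cdot 2n$. By \eqref{rough}, its $L^p_\tau L^d_VL^q_y$ norm is at most $d^{CB}$. Apply H\"older's inequality with $1/B=\theta/p+(1-\theta)/d$, noting that $\theta/p\geq1/(2B)$.
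\end{proof}

Next comes a spectral gap. The diagonalisation by Laguerre functions follows \cite{GN,GNOS}.

\begin{lemma}\label{lem:gap}
The operator $Q_0$ defined by $\langle f,Q_0f\rangle=W_g(\rho_f)$ commutes with $N$, and
$$
1-Q_0\geq\frac1{17B}\min\{N/d,1\}.
$$
\end{lemma}

\begin{proof}
We have $Q_0=\E_VQ_V$, where $Q_V$ is the average in $\tau$ of $e^{i\tau N_V}q^{n/2}e^{-(q-1)|y|^2}e^{-i\tau N_V}$. As an operator on $L^2(V)$, $Q_V$ commutes with $N_V$ and with the orthogonal group. Its eigenfunctions are therefore $L_m^\beta(|y|^2)Y_\ell(y)e^{-|y|^2/2}$, where $Y_\ell$ is a solid harmonic of degree $\ell$ and $\beta=\ell+n/2-1$. Put $b(j,L)=\binom Lj(1/q')^j(1/q)^{L-j}$. The multiplication formula
$$
L_m^\beta(s/q)=\sum_{j=0}^m\binom{m+\beta}j(1/q')^j(1/q)^{m-j}L_{m-j}^\beta(s)
$$
and orthogonality show that the eigenvalue is
$$
q^{n/2-1}\sum_{j=0}^mb(j,m)b(j,m+\beta)\le q^{n/2-1}b^*(m+\beta),\qquad b^*(L)=\max_{0\le j\le\lceil L\rceil}b(j,L).
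$$
Pascal's rule and $b(\lceil L\rceil+1,L)\le0$ give $b^*(L+1)\le b^*(L)$. Since $(n/2-1)(q-1)\le1$, the maximum defining $b^*(n/2)$ occurs at $j=0$ or $j=1$. So the eigenvalue is $1$ if $m=\ell=0$, and is otherwise at most
$$
q^{n/2-1}b^*(n/2)=\max\{1/q,1/p\}\le1-1/B .
$$
Thus $B(1-Q_0)\geq\E_V\one_{N_V\geq1}\geq\E_\omega\one_{N_\omega\geq1}$. On the eigenspace $N=sd$ we have $\E_\omega N_\omega=s$, and $\E_\omega N_\omega^2\le s+8s(1+s)$ by Lemma \ref{lem:mom}. By Cauchy--Schwarz, $\E_\omega\one_{N_\omega\geq1}\geq s/(9+8s)$ there.
\end{proof}

Finally, if $N/d$ is small then $\rho_f$ is close to a multiple of $g$. The largest errors come from the directions of the symmetries.

\begin{lemma}\label{lem:low}
Let $\kappa\le B^{-20}$. Suppose that $\|f\|\le1$ and that $f$ lives in $\{N\le\kappa d\}$, and put $m=\langle f,Nf\rangle/d$. Then
$$
\big\|\rho_f/g-\|f\|^2\big\|_{L^B(\nu)}\le B^C\Big(\sqrt{\kappa m}+\frac{|\langle f,af\rangle|}{\sqrt d}+\frac{|\langle f,a\cdot a\,f\rangle|}d\Big).
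$$
In particular, the left-hand side is at most $B^C\sqrt\kappa$.
\end{lemma}

\begin{proof}
The right-hand side is invariant under $e^{-i\tau N}$, so it suffices to estimate the norm in $(V,y)$ at $\tau=0$. As $g^q/\!\int g^q\le q^{n/2}g\le e^Bg$, we may use the measure $g\,dy\,dV$.

We use hypercontractivity \cite[Chapter 5]{Janson}: a polynomial $P$ of degree $j$ satisfies $\|P\|_s\le s^{j/2}\|P\|_2$ for $s\geq2$, with respect to a gaussian measure. This extends to Hilbert-valued polynomials by Minkowski's inequality, and to homogeneous polynomials on the sphere by polar coordinates.

For $\xi\in V$,
$$
\int_Ve^{\sqrt2\,\xi\cdot y-|\xi|^2/2}\rho_f\,dy=\|e^{\xi\cdot a}f\|^2=\sum_jP_j(\xi),\qquad P_j(\xi)=\sum_{i=0}^j\frac{\langle(\xi\cdot a)^if,(\xi\cdot a)^{j-i}f\rangle}{i!(j-i)!}.
$$
Write $P_j=\sum c_\beta\xi^\beta$ in orthonormal coordinates on $V$. Then the polynomial $\rho_f/g$ equals $\sum_jF_j$, where $F_j=\sum c_\beta\mathrm{He}_\beta(\sqrt2y)$ and $F_0=\|f\|^2$. If $\xi$ is a standard normal vector in $V$, then
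$$
\|F_j\|_{L^2(g)}^2=\sum\beta!|c_\beta|^2\le\E|P_j(\xi)|^2\le j!(2n)^j\,\E|P_j(\xi/|\xi|)|^2 .
$$
Consequently
\begin{equation}\label{Fj}
\|F_j\|_{L^B(g\,dy\,dV)}\le(2B^2)^{j/2}\sqrt{j!}\,\|P_j\|_{L^B_\omega}.
\end{equation}
Let $b_i(\omega)=\|(\omega\cdot a)^if\|/\sqrt{i!}$. Then $\sqrt{j!}|P_j|\le2^{j/2}\sum_ib_ib_{j-i}$ on the sphere and $b_0\le1$, while Lemma \ref{lem:mom} gives
$$
\|b_i\|_{2B}^2\le(8B)^im\kappa^{\lceil i/2\rceil-1}\qquad(i\geq1).
$$
Since $m\le\kappa$, \eqref{Fj} is at most $(j+1)B^{4j}(m\kappa^{\lceil j/2\rceil-1})^{1/2}$. The sum over $j\geq3$ is at most $B^C\sqrt{\kappa m}$.

For $j=1$ we have $\|P_1\|_2\le2|\langle f,af\rangle|/\sqrt d$. For $j=2$ we have $P_2=b_1^2+\mathrm{Re}\,(\omega\cdot R\omega)$, where $R_{il}=\langle f,a_ia_lf\rangle$. Here $\|b_1^2\|_B\le8Bm$ and
$$
\E|\omega\cdot R\omega|^2=\frac{|\tr R|^2+2\|R\|_{HS}^2}{d(d+2)},\qquad\|R\|_{HS}^2\le\langle f,N^2f\rangle\le\kappa md^2 .
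$$
This proves the first claim. The second follows from $\|af\|^2\le\kappa d$ and $\|a\cdot a\,f\|^2\le2\kappa d^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

The constant $C_0$ is chosen last. By taking it large, we may assume that any quantity of the form $(B\eta^{-1}\log d)^C$ is at most $\sqrt d$.

\subsection{An inverse theorem}
Only the logarithm of the constant $K$ below will matter, so crude estimates suffice.

\begin{proposition}\label{prop:inverse}
There is an integer $K$ with $2\le K\le d^{B^C}$ such that, if $\|f\|=1$ and $\|\rho_f\|_Y\geq1/2$, then $\|\one_{N'\le K}f\|\geq1/K$ for some conjugate $N'$ of $N$.
\end{proposition}

\begin{proof}
We work in the original variables. Put $\rho=T_{d,k}(|u|^2)$ and $d\mu_t=|u(x,t)|^2dx$, so that $\|\rho\|_{L^pL^BL^q}\geq1/12$. Let $\theta=d^{-CB^2}$ with $C$ large.

\emph{Step 1: a scale at each time.} Let $\lambda_t>0$ be the least $\lambda$ for which the set $\{(V,x):\rho(t,V,P_Vx)>\lambda^{n/2}\}$ has $dV\,d\mu_t$-measure at most $\theta$. Let $\rho^+=\rho\one_{\rho>\lambda_t^{n/2}}$. With $\alpha=1-1/(2B)$, the pair given by $p_1=\alpha p$ and $q_1'=\alpha q'$ is admissible, and $p_1',q_1\le2B+1$. We have $\|\rho^+\|_q\le\|\rho^+\|_1^{1-\alpha}\|\rho\|_{q_1}^\alpha$ and $\E_V\|\rho^+\|_1\le\theta$. So H\"older's inequality and \eqref{rough} give
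$$
\|\rho^+\|_{L^pL^BL^q}\le\theta^{1/(2B)}\|\rho\|_{L^{p_1}L^dL^{q_1}}^\alpha\le\theta^{1/(2B)}d^{CB}\le1/24 .
$$
Since $\|\rho-\rho^+\|_q\le\lambda_t^{1/p}$, it follows that $\int\lambda_t\,dt\geq24^{-p}\geq\theta$.

\emph{Step 2: concentration on balls.} By polar coordinates,
$$
I_t(x):=\E_V\,\rho(t,V,P_Vx)=\frac{|\Sph^{k-1}|}{|\Sph^{d-1}|}\int\frac{d\mu_t(x')}{|x-x'|^n},\qquad\frac{|\Sph^{k-1}|}{|\Sph^{d-1}|}\le d^{n/2}.
$$
The set where $\rho(t,V,P_Vx)\geq\lambda_t^{n/2}$ has measure at least $\theta$. Hence $E_t=\{I_t\geq\theta\lambda_t^{n/2}/2\}$ satisfies $\mu_t(E_t)\geq\theta/2$.

Let $R=8d/\theta$ and $\theta_1=\theta^{5n+1}d^{-n/2}/8$. Call $t$ good if some ball of radius $R\lambda_t^{-1/2}$ has $\mu_t$-measure greater than $\theta_1$. Its centre $b_t$ may be chosen rational, and measurable in $t$. If $t$ is not good, the region $|x-x'|>\theta^5\lambda_t^{-1/2}$ contributes at most $\theta\lambda_t^{n/2}/4$ to $I_t(x)$. The rest of $I_t$ has Lebesgue integral at most $6(\theta^5\lambda_t^{-1/2})^k$. Thus $|E_t|\le24\theta^{5k-1}\lambda_t^{-d/2}$, and so $|E_t|^{2/d}\le24\theta^4/\lambda_t$. H\"older's inequality on $E_t$ now gives
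$$
\lambda_t\le96\,\theta^2\big\||u(\cdot,t)|^2\big\|_{d/(d-1)}^2 .
$$
By \eqref{str}, these times contribute at most $C\theta^2\le\theta/2$ to $\int\lambda_t\,dt$. So there is a set $T$ of good times for which $d\pi=2\theta^{-1}\lambda_t\one_T\,dt$ is a probability measure.

\emph{Step 3: two separated times.} Let $x_t=x-2it\nabla=e^{-it\Delta}xe^{it\Delta}$ and $G_t=\exp(-\lambda_tR^{-2}|x_t-b_t|^2)$. For $t\in T$ we have $\langle f,G_tf\rangle\geq\theta_2:=\theta_1/e$, and therefore
$$
\iint\langle G_sf,G_tf\rangle\,d\pi(s)d\pi(t)=\Big\|\int G_tf\,d\pi(t)\Big\|^2\geq\theta_2^2 .
$$
Put $\sigma=2|t-s|\sqrt{\lambda_s\lambda_t}/R^2$. The Hardy--Littlewood--Sobolev inequality, applied to $\lambda^{3/4}\one_T\in L^{4/3}$, gives $\iint\sigma^{-1/2}d\pi\,d\pi\le CR\theta^{-1/2}$. So there are $s,t$ with $\sigma\geq d^{-B^C}$ and $|\langle G_sf,G_tf\rangle|\geq\theta_2^2/2$.

Corresponding components of $x_s$ and $x_t$ have commutator $2i(t-s)$. Hence an element of $\mathcal S$ conjugates $G_s$ and $G_t$ to $e^{-\sigma|x|^2}$ and $e^{\sigma\Delta}$. After applying it to $f$, the function $v=e^{-\sigma|x|^2}e^{\sigma\Delta}f$ satisfies $|\langle f,v\rangle|\geq\theta_2^2/2$. The operator $e^{-\sigma|x|^2}e^{\sigma\Delta}$ has Hilbert--Schmidt norm $(4\sigma)^{-d/2}$, so $\sigma\le\theta_2^{-2}$. Moreover
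$$
\langle v,Nv\rangle\le\|xv\|^2+\|\nabla v\|^2\le C(\sigma+\sigma^{-1})\le d^{B^C}.
$$
For a suitable $K$ we conclude that $\|\one_{N>K}v\|\le\theta_2^2/4$, and then $\|\one_{N\le K}f\|\geq\theta_2^2/4\geq1/K$.
\end{proof}

\subsection{Data whose energy cannot be lowered}

\begin{proposition}\label{prop:shell}
There is a number $\vartheta$ with $d^{-B^C}\le\vartheta\le1/(Kd)$ for which the following holds. Let $d\le D\le K+d$. Suppose that a unit vector $\phi$ lives in $\{N+d\le(1+\eta)D\}$, and that
\begin{equation}\label{nolower}
\|\one_{N'+d<(1-\eta)D}\,\phi\|\le4\vartheta\quad\text{for every conjugate $N'$ of $N$}.
\end{equation}
Then, with $E=D/d-1/2$,
$$
\|\rho_\phi\|_Y\le(1+CB^2\sqrt\eta)(2E)^{-1/p}+\eta .
$$
\end{proposition}

\begin{proof}
The hypotheses are invariant under $e^{-i\tau N}$, so it suffices to bound the $L^B_VL^q_y$ norm at $\tau=0$. Let $X$ be a random vector with density $|\phi|^2$. Call an event \emph{likely} if it fails with probability at most $C\vartheta$. Note that $e^{-c\eta^2d}\le\vartheta$.

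\emph{Step 1.} We claim that, for each fixed unit vector $\omega$, it is likely that
\begin{equation}\label{shell}
\big||X|^2-Ed\big|\le C\sqrt\eta\,D,\qquad|X\cdot\omega|\le C\sqrt{\eta D}.
\end{equation}
Let $Z=(Z',Z'')\in\R^{2d}$ have as its density the Wigner transform of $\phi$ convolved with the standard normal density. For $|s|\le1/2$ and $w\in\R^{2d}$, let $H_s(x,\xi)=\frac12(e^s|x|^2+e^{-s}|\xi|^2)$, and let $N'=H_s((x,-i\nabla)-w)-d/2$. This is a conjugate of $N$.

In law, $Z=Z_s+\zeta_s$. Here $Z_s$ has the Husimi density obtained by convolving the Wigner transform with the centred normal density of covariance $\Sigma_s=\frac12\operatorname{diag}(e^{-s}I,e^sI)$, and $\zeta_s$ is an independent centred normal vector of covariance $I-\Sigma_s$. By the Bargmann transform and polar coordinates, $H_s(Z_s-w)$ is a mixture of Gamma variables with parameter $L+d$, where $L$ is distributed according to the spectral measure of $N'$ in $\phi$. Also $\E H_s(\zeta_s)=d\cosh s-d/2$. The usual tail bounds for Gamma and normal variables now show that, for fixed $s$ and $w$, it is likely that
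$$
H_0(Z)\le D+\tfrac d2+C\eta D,\qquad H_s(Z-w)\geq D+\tfrac d2-C\eta D .
$$
Taking $w=0$ and $s=0,\pm\sqrt\eta$ gives $|Z'|^2=D+d/2+O(\sqrt\eta D)$. Taking $s=0$ and $w=(\pm\sqrt{\eta D}\,\omega,0)$ gives $|Z'\cdot\omega|\le C\sqrt{\eta D}$. In law, $Z'=X+\zeta$ with $\zeta$ an independent standard normal vector. It is likely that $|\zeta|^2=d+O(\eta d)$, $|\zeta\cdot X|\le\eta\sqrt d|X|$ and $|\zeta\cdot\omega|\le\eta\sqrt d$. This proves \eqref{shell}.

\emph{Step 2.} Let $X_1,\dots,X_B$ be independent copies of $X$, and let $\Gamma_{ij}=X_i\cdot X_j/d$. By \eqref{shell} and $D\le2Ed$, there is an event $\Omega$ of probability at most $CB^2\vartheta$ outside which
$$
\|\Gamma/E-I\|\le\eta_1:=CB\sqrt\eta .
$$
We also have the rough bounds, independent of $\vartheta$,
\begin{equation}\label{moments}
\E(1+\Gamma_{11})^{4Bn}\le d^{B^C},\qquad\E(\det\Gamma)^{-n}\le d^{B^C}.
\end{equation}
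The first holds because $\phi$ lives in $\{N\le2D\}$. For the second, note that Hermite functions are bounded by $1$. So the projection of $X$ to any subspace of dimension $2n+1$ has density at most $(2D+1)^{2n+1}$. It follows that $\E\dist(X,U)^{-2n}\le C(2D+1)^{2n+1}$ for every subspace $U$ of dimension less than $B$. Apply this successively to the factors of $\det\Gamma=d^{-B}\prod_i\dist(X_i,\operatorname{span}\{X_j:j<i\})^2$.

\emph{Step 3.} Let $G$ be an $n\times d$ matrix of independent centred normal entries of variance $1/d$. For fixed $G$, let $\varrho_G$ be the density of $GX$. The row space $V$ of $G$ is uniformly distributed and independent of $GG^T$, and
$$
\|\varrho_G\|_q=\det(GG^T)^{-1/(2q')}\|\rho_\phi(0,V,\cdot)\|_q .
$$
Since $\E\det(GG^T)\le1$, the inequalities of Jensen and Minkowski give
\begin{equation}\label{toG}
\|\rho_\phi(0,\cdot,\cdot)\|_{L^B_VL^q_y}\le\|\varrho_G\|_{L^B_GL^q_y}\le\|\varrho_G\|_{L^q_yL^B_G}.
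\end{equation}
Given the $X_i$, the rows of $(GX_1,\dots,GX_B)$ are independent normal vectors of covariance $\Gamma$. Mollifying in $y$ and using Fatou's lemma and \eqref{moments}, we obtain a gaussian analogue of Drury's formula (compare \cite{BBFGI}):
$$
\E_G\,\varrho_G(y)^B\le\E\Big[\det(2\pi\Gamma)^{-n/2}\exp\Big(-\frac{|y|^2}2\sum_{i,j}(\Gamma^{-1})_{ij}\Big)\Big].
$$
On $\Omega$ we use $\sum(\Gamma^{-1})_{ij}\geq1/\Gamma_{11}$, which bounds the exponential by $(Bn(1+2\Gamma_{11}))^{Bn}(1+|y|^2)^{-Bn}$. By H\"older's inequality and \eqref{moments},
$$
\|\varrho_G(y)\|_{L^B_G}\le\frac{e^{-|y|^2/(2E(1+\eta_1))}}{(2\pi E(1-\eta_1))^{n/2}}+\frac{\vartheta^{1/(4B)}d^{B^C}}{(1+|y|^2)^n}.
$$
The first term has $L^q$ norm at most $(1+Cn\eta_1)(2E)^{-1/p}\|g\|_q$. We choose $\vartheta$ so that the second has $L^q$ norm at most $\|g\|_q/d\le\eta\|g\|_q$, and conclude by \eqref{toG}.
\end{proof}

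\subsection{Conclusion of the proof}
We shall construct $\phi$ by applying a power of $Q$ to a vector which has a tiny overlap with the top of its spectrum. Polynomials in an operator are used in a similar way in the study of ground states of local Hamiltonians; see, for example, \cite{ALV}.

By \eqref{lens}, we may regard $W$ as a positive functional of norm at most one on $Y$. Put
$$
\Lambda=\|Q\|,\qquad\delta=\frac{\eta^2}{\log(K+1)},\qquad\Lambda_i=\Lambda e^{-(i+1)\delta}\quad(i\geq0).
$$
Let $D_i$ be the least integer $D$ such that $\|\one_{Q\geq\Lambda_i}\one_{N'+d\le D}\|\geq\vartheta$ for some conjugate $N'$. Proposition \ref{prop:inverse}, applied to a unit vector living in $\{Q\geq\Lambda_0\}$, gives $D_0\le K+d$. The $D_i$ are nonincreasing and at least $d$. Hence there is $i\le\eta^{-1}\log(K+1)$ with
$$
D_{i+1}\geq(1-\eta)D_i,
$$
and for this $i$ we have $\Lambda_{i+1}\geq(1-3\eta)\Lambda$. Write $D=D_i$. After a symmetry, there is a unit vector $\psi$ living in $\{N+d\le D\}$ with $\|\one_{Q\geq\Lambda_i}\psi\|\geq\vartheta$.

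Let $j=\lceil2\delta^{-1}\log(1/\vartheta)\rceil\le(B\eta^{-1}\log d)^C$ and $\phi'=Q^j\psi/\|Q^j\psi\|$. Since $\|Q^j\psi\|\geq\vartheta\Lambda_i^j$,
$$
\|\one_{Q<\Lambda_{i+1}}\phi'\|\le e^{-\delta j}/\vartheta\le\vartheta .
$$
Let $\mathsf P_l$ be the projection onto $\{N+d\le(1+\eta/(2j))^lD\}$. By Lemma \ref{lem:hop} and \eqref{rough},
$$
\|(1-\mathsf P_{l+1})Q\mathsf P_l\|\le d^{CB}e^{-\eta d/(128jB^2)} .
$$
Inserting these projections between the factors of $Q^j$, and using $\Lambda\le2\Lambda_i$, we get
$$
\|(1-\mathsf P_j)\phi'\|\le j2^j\vartheta^{-1}d^{CB}e^{-\eta d/(128jB^2)}\le\vartheta .
$$
So $\phi=\mathsf P_j\phi'/\|\mathsf P_j\phi'\|$ lives in $\{N+d\le(1+\eta)D\}$ and satisfies $\|\one_{Q<\Lambda_{i+1}}\phi\|\le3\vartheta$. The definition of $D_{i+1}$ then gives \eqref{nolower}. By Proposition \ref{prop:shell},
$$
(1-4\eta)\Lambda\le\langle\phi,Q\phi\rangle\le\|\rho_\phi\|_Y\le(1+CB^2\sqrt\eta)(2E)^{-1/p}+\eta .
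$$
As $2E\geq1$ and $\Lambda\geq1-\eta$, this implies $\Lambda\le2$ and $2E\le1+CB^3\sqrt\eta$. Thus $\phi$ lives in $\{N\le CB^3\sqrt\eta\,d\}$, and Lemma \ref{lem:low} gives $\|\rho_\phi-g\|_Y\le B^C\eta^{1/4}$. Therefore
$$
\langle h_0,Qh_0\rangle=W(g)\geq\Lambda-8\eta-B^C\eta^{1/4},
$$
which proves Theorem \ref{thm:linear}. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:pure}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}
The norm increases with $r$, and for gaussians it equals $\mathbf C\|f\|_2^2$ for every $r$. So we may take $r=B$. Let
$$
\kappa=B^{-C_1},\qquad\varepsilon=\kappa^4,\qquad\eta=(B^{-C_0}\varepsilon)^4,
$$
where $C_1$ is a large absolute constant, and choose $A$ so that $B^A\geq\eta^{-C_0}$. The constants $C$ and $c$ below do not depend on $C_1$. Theorem \ref{thm:linear}, applied to $W_{\rho_v}$, shows that
\begin{equation}\label{almost}
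\|\rho_v\|_Y\le(1+\varepsilon)\|v\|^2\qquad\text{for all }v\in L^2(\R^d).
\end{equation}
Let $\|f\|=1$. If $\|\rho_f\|_Y<1-\eta$ there is nothing to prove, so assume that $\|\rho_f\|_Y\geq1-\eta$.

\emph{Step 1: centring.} By Theorem \ref{thm:linear} we may assume, after a symmetry, that $W_{\rho_f}(g)\geq1-2\varepsilon$. Lemma \ref{lem:sym} in the appendix then gives $W_g(\rho_f)\geq1-25B\varepsilon$. Put
$$
M=\lfloor\kappa d/2\rfloor,\qquad\mathcal E=\langle f,\min\{N,M\}f\rangle/d .
$$
By Lemma \ref{lem:gap}, $\mathcal E\le CB^2\varepsilon\le\kappa^3$.

Now replace $f$ by an element of its $\mathcal S$-orbit which minimises $\mathcal E$. A minimiser exists: the operator $\Theta=(M-N)_+$ has finite rank, and $Sf\to0$ weakly as $S\to\infty$, so that $\mathcal E$ tends to $M/d>\kappa^3$ at infinity. The range of $\Theta$ consists of Schwartz functions, so we may differentiate along $\mathcal S$. The complexified Lie algebra contains each $a_j$ and $a\cdot a$, and hence
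$$
\langle f,[\Theta,a]f\rangle=0,\qquad\langle f,[\Theta,a\cdot a]f\rangle=0 .
$$
Explicitly,
\begin{equation}\label{centre}
\langle f,\one_{N\le M-1}\,af\rangle=0,\qquad\langle f,(\one_{N\le M-2}+\tfrac12\one_{N=M-1})\,a\cdot a\,f\rangle=0 .
\end{equation}

\emph{Step 2: splitting.} We have $\|\one_{N\geq M-1}f\|^2\le4\mathcal E/\kappa$. Let $L=\lceil2\kappa^3d\rceil$. By pigeonholing, there is an integer $M'\in[M,2M]$ such that $f'=\one_{M'<N\le M'+L}f$ satisfies $\|f'\|^2\le C\kappa\mathcal E$. Put
$$
f_1=\one_{N\le M'}f,\qquad f_2=f-f_1,\qquad m=\langle f_1,Nf_1\rangle/d,\qquad\delta=\|f_2\|^2 .
$$
Then $m\le2\mathcal E$, $\delta\le4\mathcal E/\kappa\le1/4$ and $\mathcal E\le m+\kappa\delta$. Write
\begin{equation}\label{split}
\rho_f=\big[(1-2\delta)g+F\big]+\big[\delta g+\rho_{f_2}\big],\qquad F=\rho_{f_1}-(1-\delta)g+2\,\mathrm{Re}\,\rho_{f_1,f_2}.
\end{equation}

\emph{Step 3: the first bracket.} After subtracting \eqref{centre}, the expressions $\langle f_1,af_1\rangle$ and $\langle f_1,a\cdot a\,f_1\rangle$ involve only components of $f$ with $M-1\le N\le2M$. They are therefore at most $C\sqrt d\,\mathcal E/\kappa$ and $Cd\,\mathcal E/\kappa$ in modulus, respectively. Since $\mathcal E/\kappa\le\sqrt{\kappa\mathcal E}$, Lemma \ref{lem:low} gives
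$$
\|\rho_{f_1}/g-(1-\delta)\|_{L^B(\nu)}\le B^C\sqrt{\kappa\mathcal E}\le1 .
$$
Apply Lemma \ref{lem:hop} to $f_1$ and $f_2-f'$ with $\gamma=\kappa^3$, and \eqref{almost} to $f'$. This gives
$$
|\rho_{f_1,f_2}|^2\le2\rho_{f_1}(\rho_{f'}+\widetilde\rho\,),\qquad\|\rho_{f'}+\widetilde\rho\|_Y\le C\kappa\mathcal E+\kappa^2\delta\le C\kappa\mathcal E .
$$
By \eqref{holder} in the appendix, $\|F/g\|_*^2\le B^C\kappa\mathcal E$, where $\|\cdot\|_*$ is the norm defined there. By Lemma \ref{lem:gap}, $W_g(\rho_{f_1,f_2})=0$ and $W_g(F)\le-m/(17B)$. Lemma \ref{lem:smooth} now gives
\begin{equation}\label{first}
\|(1-2\delta)g+F\|_Y\le1-2\delta-\frac m{17B}+B^C\kappa\mathcal E .
\end{equation}

\emph{Step 4: the second bracket.} Suppose that $\delta>0$. Put $G=\rho_{f_2}/\delta$ and write $\|g+G\|_Y=2-s$. By \eqref{almost}, $s+\varepsilon\geq0$ and $W_{g+G}(g)\geq1-(s+\varepsilon)$. Lemma \ref{lem:sym} gives
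$$
1+W_g(G)\geq(2-s)\big(1-12B(s+\varepsilon)\big)\geq2-CB(s+\varepsilon).
$$
On the other hand, $W_g(G)\le1-c\kappa/B$ by Lemma \ref{lem:gap}. Since $\varepsilon=\kappa^4$, we get $s\geq c\kappa/B^2$, and so
\begin{equation}\label{second}
\|\delta g+\rho_{f_2}\|_Y\le2\delta-c\kappa\delta/B^2 .
\end{equation}
This also holds when $\delta=0$.

Combining \eqref{split}, \eqref{first} and \eqref{second}, and taking $C_1$ large, we obtain
$$
\|\rho_f\|_Y\le1-\frac{c\,\mathcal E}{B^2}+B^C\kappa\mathcal E\le1-\frac{c\,\mathcal E}{2B^2}.
$$
Finally, $d\,\mathcal E\geq\|f-\langle h_0,f\rangle h_0\|^2$. This proves \eqref{main}, and shows that $\|\rho_f\|_Y=1$ only if $f$ is a gaussian. \qed

\subsection{Proof of Theorem \ref{thm:pure}}
Let $p=q=r=1+2/n$, so that $\mathbf C^q$ is the constant in \eqref{pure}. If $n\geq3$, then $B=n$ and Theorem \ref{thm:main} applies.

Let $n\le2$. By \cite{Foschi,HZ}, $\||e^{it\Delta}\phi|^2\|_{L^q(\R^{n+1})}\le\mathbf C\|\phi\|_2^2$, and the extremisers are the gaussians. Fix $V$ and take the Schmidt decomposition $f=\sum_j\sqrt{c_j}\,\phi_j\otimes\psi_j$, with $c_j>0$ and with orthonormal systems in $L^2(V)$ and $L^2(V^\perp)$. Then
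$$
T_{d,k}(|u(\cdot,t)|^2)(y+V^\perp)=\sum_jc_j|e^{it\Delta}\phi_j(y)|^2
$$
has $L^q_{t,y}$ norm at most $\mathbf C\|f\|_2^2$. Integrating in $V$ gives \eqref{pure}.

If equality holds, then for almost every $V$ each $\phi_j$ is a gaussian. Two gaussians are never orthogonal, so the sum has one term. Hence, for almost every $\omega$, the function $f$ is annihilated by an operator $\omega\cdot\nabla-2\alpha_\omega\,\omega\cdot x-\beta_\omega$. The commutator of two such operators is $2(\alpha_\omega-\alpha_{\omega'})\,\omega\cdot\omega'$, which must vanish. Choosing a basis of pairwise non-orthogonal such $\omega$, we find that $\nabla f=(2\alpha x+\beta)f$. So $f$ is a gaussian. \qed

\medskip
It remains to prove the two propositions of Section \ref{sec:mixed}.

\begin{proof}[Proof of Proposition \ref{prop:max}]
Let $J(V,V')$ be the absolute determinant of the orthogonal projection from $V'^\perp$ to $V^\perp$. By compactness, we may restrict the directions to a set on which $J\geq1/2$ for every pair. Fix $y\in V$ and $y'\in V'$. Up to unimodular factors depending on $z$ or $z'$ alone, the kernel of $e^{it\Delta}$ at $(y+z,y'+z')$ is $(4\pi|t|)^{-d/2}e^{-iz\cdot z'/(2t)}$. By Plancherel's theorem it has norm $(4\pi|t|)^{-n/2}J^{-1/2}$ from $L^2(V'^\perp)$ to $L^2(V^\perp)$. Interpolation with the $L^2$ bound gives
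$$
\|e^{it\Delta}F\|_{L^{2q}(V;L^2(V^\perp))}\le C|t|^{-1/p}\|F\|_{L^{(2q)'}(V';L^2(V'^\perp))}.
$$
Let $V(t)$ be any measurable choice of direction taking finitely many values. The $TT^*$ argument shows that $\|u(\cdot,t)\|_{L^{2q}(V(t);L^2(V(t)^\perp))}$ has $L^{2p}_t$ norm at most $C_p\|f\|_2$, uniformly in the choice. This proves the result for Schwartz data, and the general case follows by density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let $S$ be a real symmetric matrix with $\tr S=0$ and $\tr S^2=1$, and let $f$ be a unit vector proportional to $\exp(-\frac12x\cdot e^{-sS}x)$. Then $|e^{-i\tau N}f|^2$ is a normal density with covariance $\Sigma/2$, where
$$
\Sigma=I+s\cos(2\tau)S+\tfrac12s^2S^2+O(s^3).
$$
Writing $\Sigma_V$ for the compression of $\Sigma$ to $V$, we have
$$
\|\rho_f\|_Y^p=\E_\tau\big(\E_V(\det\Sigma_V)^{-r/(np)}\big)^{p/r}.
$$
Let $\Delta_d=d(d-1)(d+2)$. The second and fourth moments on the sphere give $\E\tr(P_VS)=0$, $\E\tr(P_VS^2)=n/d$ and
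$$
\E(\tr P_VS)^2=\frac{2nk}{\Delta_d},\qquad\E\tr(P_VSP_VS)=\frac{n((n+1)d-2)}{\Delta_d}.
$$
Expanding $\log\det\Sigma_V$ to second order, we find that
$$
\|\rho_f\|_Y^p=1+\frac{s^2}{4\Delta_d}\Big(\frac{rk}{q'}-kd-(d-1)(d+2)\Big)+O(s^3).
$$
This exceeds $1$ for small $s\neq0$. The identity \eqref{lens} holds for all $d$ and $r$, so the proposition follows.
\end{proof}

\section{Appendix on mixed norms}\label{sec:app}

We record two facts about $Y$, with $r=B$, in which the constants are polynomial in $B$. The first rests on Aldaz's refinement of Young's inequality \cite{Aldaz}: for $\alpha,\beta\geq0$ and $1<s<\infty$,
\begin{equation}\label{young}
\frac{(\sqrt\alpha-\sqrt\beta)^2}{\max\{s,s'\}}\le\frac\alpha s+\frac\beta{s'}-\alpha^{1/s}\beta^{1/s'}\le(\sqrt\alpha-\sqrt\beta)^2 .
\end{equation}

\begin{lemma}\label{lem:sym}
If $F,G\geq0$ are unit vectors in $Y$, then $1-W_F(G)\le12B(1-W_G(F))$.
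\end{lemma}

\begin{proof}
Write $F=\alpha_1(\tau)^{1/p}\alpha_2(\tau,V)^{1/r}\alpha_3(\tau,V,y)^{1/q}$, where each $\alpha_i$ is a probability density in its last variable. Write $G$ in the same way with densities $\beta_i$. Then
$$
W_G(F)=\int\alpha_1^{1/p}\beta_1^{1/p'}\int\alpha_2^{1/r}\beta_2^{1/r'}\int\alpha_3^{1/q}\beta_3^{1/q'},
$$
and $W_F(G)$ is obtained by exchanging the $\alpha_i$ and $\beta_i$.

Consider one of these integrations, with exponent $s$. Put $v=\alpha^{1/s}\beta^{1/s'}$, $\widetilde v=\beta^{1/s}\alpha^{1/s'}$ and $H=\int(\sqrt\alpha-\sqrt\beta)^2$. By \eqref{young}, $1-\int\widetilde v\le H\le B(1-\int v)$. Also $\widetilde v\le\max\{\alpha,\beta\}\le2v+2(\sqrt\alpha-\sqrt\beta)^2$. So if $w,\widetilde w$ take values in $[0,1]$ and $1-\widetilde w\le R(1-w)$, then
$$
1-\int\widetilde v\widetilde w\le3H+2R\int v(1-w)\le\max\{3B,2R\}\Big(1-\int vw\Big).
$$
Apply this three times, starting from $w=\widetilde w=1$ and $R=0$.
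\end{proof}

Let $\|\cdot\|_*$ be the $L^{\bar p}_\tau L^B_VL^{\bar q}_y$ norm with respect to $\nu$, where $\bar p=\max\{p,2\}$ and $\bar q=\max\{q,2\}$. Then $\|gF\|_Y\le\|F\|_*\le\|F\|_{L^B(\nu)}$. Since $1/\bar p\geq1/(2B)+1/(2p)$, and likewise for $q$, H\"older's inequality gives
\begin{equation}\label{holder}
\|\sqrt{FG}\|_*^2\le\|F\|_{L^B(\nu)}\|gG\|_Y\qquad(F,G\geq0).
\end{equation}

\begin{lemma}\label{lem:smooth}
For real-valued $F$ we have $\|g+F\|_Y\le1+W_g(F)+2B\|F/g\|_*^2$.
\end{lemma}

\begin{proof}
On a probability space, for $s\geq2$ and real $v$, the second derivative of $t\mapsto\|1+tv\|_s^2$ is at most $2(s-1)\|v\|_s^2$, by H\"older's inequality. Hence the number $v_1=\|1+v\|_s-1$ satisfies
$$
v_1\le\E v+\tfrac s2\|v\|_s^2,\qquad|v_1|\le\|v\|_s .
$$
Apply this to $v=F/g$ in the variable $y$, then to the resulting $v_1$ in the variable $V$, and then once more in $\tau$. The exponents $\bar q$, $B$ and $\bar p$ lie in $[2,B]$, so
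$$
\|g+F\|_Y\le\|1+v\|_*\le1+\int v\,d\nu+\tfrac32B\|v\|_*^2 ,
$$
as required.
\end{proof}

\end{document}
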